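# Optimality of the Westfall–Young permutation procedure under arbitrary dependence: the sharp dimension threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Westfall–Young procedure controls the family-wise error rate of $d$ tests by permuting $n$ observations. Meinshausen, Maathuis and Bühlmann (2011) proved that it is asymptotically as powerful as an oracle that knows the joint null distribution, provided the tests split into many small independent blocks. We remove every assumption on the dependence between the tests. For rank tests, and for $t$-tests and exact permutation tests of bounded data, optimality holds whenever $(\log d)^2=o(n)$. This condition is necessary, already for the Wilcoxon test, and it reaches beyond the range $(\log d)^3=o(n)$ of Gaussian approximation. We also determine the optimal rate, $\sqrt{(\log d)/n}$, for the excess of the permutation critical value over the oracle's, and settle a question of the same authors on discreteness.

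## 1. The problem and previous results

Let $y\in\mathbb R^n$ be a fixed response, such as a vector of group labels, normalized so that
$$\sum_i y_i=0,\qquad \sum_i y_i^2=n,\qquad \max_i|y_i|\le B .$$
Let $X$ be a random $n\times d$ matrix. Hypothesis $j$ states that column $j$ is unrelated to $y$. Let $I\ne\emptyset$ be the set of true hypotheses. We assume that the rows of the null submatrix $(X_{ij})_{j\in I}$ are i.i.d. **The dependence between columns is arbitrary.** Put $L=\log(2d)$.

Let $\pi$ be a uniform permutation independent of $X$, and let $Y=(y_{\pi(1)},\dots,y_{\pi(n)})$. We write $P_\pi$ and $E_\pi$ for averages over $\pi$ with $X$ fixed. Let $V_j(\pi)$ be a test statistic computed from column $j$ and $Y$, with large values significant. For $A\subseteq[d]$, define
$$S(t)=P\Big(\max_{j\in I}V_j(\mathrm{id})>t\Big),\qquad \hat S_A(t)=P_\pi\Big(\max_{j\in A}V_j(\pi)>t\Big),$$
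$$c(\alpha)=\min\{t:S(t)\le\alpha\},\qquad \hat c_A(\alpha)=\min\{t:\hat S_A(t)\le\alpha\}.$$

The *oracle* rejects hypothesis $j$ if $V_j(\mathrm{id})>c(\alpha)$. This is the best fixed threshold with family-wise error rate at most $\alpha$, and it depends on the unknown joint null law. The *Westfall–Young procedure* [14] uses $\hat c(\alpha)=\hat c_{[d]}(\alpha)$ instead. Following [11], it is *asymptotically optimal* if
$$P\big(\hat c(\alpha)\le c(\beta)\big)\to1\qquad\text{for all }0<\beta<\alpha<1. \tag{OPT}$$

**Block independence.** Meinshausen, Maathuis and Bühlmann [11, Theorem 1] proved (OPT) when the null tests form $b\to\infty$ independent blocks of size $o(\sqrt b)$ and there are $o(b)$ false hypotheses. They left two questions.

1. Does (OPT) hold beyond block independence? Their simulations suggest that it may [11, §4].
2. Does the oracle's attained level $S(c(\alpha))$ tend to $\alpha$ despite discreteness? For the Wilcoxon test with $\log d=o(n)$, they prove this for independent blocks of bounded size and leave weaker assumptions to future work [11, Theorem 2].

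**Gaussian approximation.** Under arbitrary dependence, the standard approach compares both laws with a Gaussian maximum. For sums of independent vectors this was known to work when $\log^5(dn)=o(n)$ [4]. Near-$n^{-1/2}$ rates without covariance restrictions were recently obtained in [5, 10]. The best bound, due to Chernozhukov, Chetverikov, Kato and Koike [5], is $O(L^{3/2}\sqrt{(\log n)/n})$ for bounded data. They also show that the order $L^{3/2}/\sqrt n$ cannot be improved, even for symmetric data. So this approach, even if transferred to ranks and permutations, stops at $L^3=o(n)$.

**Method.** Arias-Castro and Liu [1] showed that permutation calibration of a submatrix scan matches oracle calibration to first order. They condition on the data, dominate sampling without replacement by sampling with replacement, and take a union bound. Applied to our statistics, that argument gives only a Bonferroni threshold, which ignores dependence. We apply it instead to the *changes* in the statistics when one observation is resampled. The union bound then controls the fluctuation of the permutation law around the oracle law, and neither law has to be identified.

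## 2. Results

Let $T_j(\pi)=\langle a_j,Y\rangle$, where the score vector $a_j\in\mathbb R^n$ is computed from column $j$. We write $|\cdot|$ for the Euclidean norm. We treat four cases.

- **(R) Rank tests.** The entries of $X$ have continuous distributions, with no ties within a column. We take $V_j=|T_j|$ and $a_{ij}=\phi(R_{ij})$, where $R_{ij}$ is the rank of $X_{ij}$ in its column and
$$\sum_r\phi(r)=0,\qquad \sum_r\phi(r)^2=1,\qquad |\phi(r+1)-\phi(r)|\le\kappa n^{-3/2}.$$
This covers the Wilcoxon and Spearman tests, with $\kappa=4$. No moments are assumed.
- **(T) $t$-tests.** For a column $x$, the score is $(x-\bar x\mathbf 1)/|x-\bar x\mathbf 1|$, or $0$ if $x$ is constant, and $V_j=|T_j|$. This is equivalent to the pooled two-sample $t$-test or the Pearson correlation test. The null variables, standardized to mean 0 and variance 1, satisfy $|X_{1j}|\le\kappa$.
- **(T′) Sub-Gaussian data.** As in (T), but assuming only $E\exp(X_{1j}^2/\kappa^2)\le e$.
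- **(E) Exact $p$-values.** The scores and data are as in (T), and $V_j=-p_j$, where
$$p_j(\pi)=G_j(|T_j(\pi)|),\qquad G_j(x)=P_\pi(|T_j|\ge x).$$
This is the permutation $t$-test of [11]. It includes the exact trend test for genotypes.

The constants $C,c,c_0>0$ depend only on $B$ and $\kappa$. Put
$$\varepsilon=(L^2/n)^{1/4}\ \text{ in (R), (T), (E)},\qquad \varepsilon=(L^2\log n/n)^{1/4}\ \text{ in (T′)}.$$
False hypotheses enter only through
$$\rho_A=\sum_{j\in A\setminus I}P_\pi\big(V_j>c(\beta)\big).$$

**Theorem 1 (optimality).** In all four cases,
$$\sup_t\|\hat S_I(t)-S(t)\|_{L^2}\le C\varepsilon,\qquad E\sup_t|\hat S_I(t)-S(t)|\le C\varepsilon^{2/3}.$$
For $0<\beta<\alpha<1$ and any nonempty, possibly data-dependent, set $A\subseteq[d]$,
$$P\big(\hat c_A(\alpha)>c(\beta)\big)\le \frac{C\varepsilon^2}{(\alpha-\beta)^2}+P\Big(\rho_A>\frac{\alpha-\beta}2\Big).$$

Thus (OPT) holds if $\varepsilon\to0$ and $\rho_{[d]}\to0$ in probability.

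The second condition expresses sparsity. Some such condition is needed, because the oracle knows $I$. In cases (R) and (E), $\rho_{[d]}\le(d-|I|)s_\beta$, where $s_\beta$ is the oracle's per-test level. For rank tests with $b$ independent null blocks, $(1-s_\beta)^b\ge1-\beta$, so the sparsity assumption of [11] implies ours. For the step-down procedure, take $A$ to be the final set of unrejected hypotheses. Then only undetected false hypotheses count.

**Theorem 2 (critical values).** In case (R), and in case (T) when $L\le c_0n$, for $\alpha,\beta,A$ as above and every $h>0$,
$$P\big(\hat c_A(\alpha)>c(\beta)+h\big)\le\frac{CL}{nh^2(\alpha-\beta)^2}+P\Big(\rho_A>\frac{\alpha-\beta}2\Big).$$

Under sparsity, the excess is therefore a vanishing fraction of one standard error as soon as $\log d=o(n)$.

**Theorem 3 (attained level).** In case (R), $\ \alpha-C\sqrt{L/n}\le S(c(\alpha))\le\alpha$ for all $\alpha\in(0,1)$.

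This answers the second question, with the growth condition of [11] and no assumption on dependence.

**Theorem 4 (sharpness).** Consider the Wilcoxon test with two groups of size $n/2$. Fix $0<\beta<\alpha<1$, $\lambda>0$ and $D\ge0$. There is $p_0>0$ such that, for all large even $n$ and all $d$ with $\log d\ge\lambda\sqrt n$, some law with $I=[d]$ and continuous marginals satisfies
$$P\Big(\hat c(\alpha)>c(\beta)+D\sqrt{\min(\log d,n)/n}\Big)\ge p_0 .$$

Theorems 1 and 4 answer the first question. **For this test, as $n\to\infty$, (OPT) holds for all dependence structures under sparsity if and only if $(\log d)^2/n\to0$.** Theorem 4 also shows that the rate in Theorem 2 is optimal for $\sqrt n\lesssim\log d\lesssim n$, and that $\log d=o(n)$ is necessary for a vanishing excess.

## 3. Three lemmas

The first lemma is a weighted form of the comparison of Hoeffding [7] that is used in [1].

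**Lemma 1.** For $v\in\mathbb R^n$, $E_\pi e^{\langle v,Y\rangle}\le e^{B^2|v|^2}$. Consequently,
$$E_\pi\max_{j\le d}|\langle v_j,Y\rangle|\le2B\sqrt L\,\max_j|v_j|.$$

*Proof.* The coordinates of $Y$ are negatively associated [8]. If the entries of $v$ all have the same sign, this and Hoeffding's lemma give
$$E_\pi e^{\langle v,Y\rangle}\le\prod_iE_\pi e^{v_iY_i}\le e^{B^2|v|^2/2}.$$
For general $v$, split it into positive and negative parts and apply Cauchy–Schwarz. By Jensen's inequality, the expected maximum is at most $L/u+uB^2\max_j|v_j|^2$ for every $u>0$. Optimize over $u$. ∎

For the next lemma, let $X$ have independent rows, let $X'$ be an independent copy, and let $X^{(i)}$ be $X$ with row $i$ taken from $X'$. Given finitely many bounded statistics $U_k(X,\pi)$, put
$$M=\max_kU_k,\qquad \hat F(t)=P_\pi(M>t),\qquad F(t)=E\hat F(t),$$
$$\Gamma=\sup_{|u|\le1}E_\pi\max_k\Big|\sum_{i=1}^nu_i\big(U_k(X,\pi)-U_k(X^{(i)},\pi)\big)\Big|,\qquad\sigma^2=E\Gamma^2 .$$

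**Lemma 2.** For every $t$, $\operatorname{Var}\big(E_\pi(M-t)_+\big)\le\sigma^2$. For every $h>0$,
$$\|(\hat F(t+h)-F(t))_+\|_{L^2}\le2\sigma/h, \tag{1}$$
$$\|\hat F(t)-F(t)\|_{L^2}\le4\sigma/h+F(t-h)-F(t+h). \tag{2}$$

*Proof.* Let $\Psi_t(X)=E_\pi(M-t)_+$, and let $J=J(X,\pi)$ be the first maximizing index. Since
$$(M(X^{(i)},\pi)-t)_+\ge1\{M(X,\pi)>t\}\,\big(U_J(X^{(i)},\pi)-t\big),$$
we have
$$\Psi_t(X)-\Psi_t(X^{(i)})\le w_i:=E_\pi\Big[1\{M>t\}\big(U_J(X,\pi)-U_J(X^{(i)},\pi)\big)\Big].$$
Neither $J$ nor the indicator depends on $i$. Hence $\langle u,w\rangle\le\Gamma$ for every unit vector $u$, so $|w|\le\Gamma$. The Efron–Stein inequality [3, Theorem 3.1] gives
$$\operatorname{Var}\Psi_t\le E\sum_i\big(\Psi_t(X)-\Psi_t(X^{(i)})\big)_+^2\le\sigma^2 .$$

The variable $(\Psi_t-\Psi_{t+h})/h=h^{-1}\int_t^{t+h}\hat F$ lies in $[\hat F(t+h),\hat F(t)]$. Its mean lies in $[F(t+h),F(t)]$, and its standard deviation is at most $2\sigma/h$. This proves (1), and the same bound for $(F(t+h)-\hat F(t))_+$. Combining the latter with (1) at $t-h$ gives (2). ∎

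Freezing the maximizer in Efron–Stein is standard. For conditional Rademacher averages, the usual self-bounding argument [3] gives variance $O(\sqrt{L/n})$ in our normalization. Bounding $|w|$ by duality and Lemma 1 will give $O(L/n)$. This gain moves the threshold from $L^3$ to $L^2$.

The third lemma is a Littlewood–Offord inequality on the symmetric group. Its proof adapts the hypercube arguments of Kane [9] and O'Donnell, Servedio and Tan [12].

**Lemma 3.** Let $a_1,\dots,a_d$ be fixed unit vectors with $\sum_ia_{ij}=0$ and $n\sum_ia_{ij}^4\le Q$. Let $\theta_j\in\mathbb R$ and $M=\max_j(|\langle a_j,Y\rangle|-\theta_j)$. Then, for all $t$ and $h>0$,
$$P_\pi(t<M\le t+h)\le C_{B,Q}\sqrt L\,(h+n^{-1/2}).$$

*Proof.* We may assume $Q\ge B^2$. We may also assume that $L/n$ is below a small constant, since otherwise the claim is trivial. Put $\gamma=1/(4\sqrt Q)$.

If a vector $z$ has empirical mean 0, second moment 1 and fourth moment at most $Q$, then by Hölder's inequality its positive and negative parts each have mean at least $2\gamma$. By Paley–Zygmund, at least $\gamma^2n$ entries are $\ge\gamma$ and at least $\gamma^2n$ are $\le-\gamma$. This applies to $y$ and to the $2d$ vectors $\pm\sqrt n\,a_j$, which we list as $z^1,\dots,z^{2d}$.

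Replacing $\pi$ by its inverse and relabelling the offsets, write
$$M=\max_{k\le2d}U_k,\qquad U_k(\pi)=n^{-1/2}\sum_iy_iz^k_{\pi(i)}-\theta_k .$$
Choose $m=\lfloor\gamma^2n/4\rfloor$ disjoint pairs $(i_r,i_r')$ with $y_{i_r}\ge\gamma$ and $y_{i'_r}\le-\gamma$. Let $\pi^r$ be $\pi$ with its values on pair $r$ exchanged.

*Few exchanges cross the level $t$.* Put $e_{kr}(\pi)=\operatorname{sgn}(U_k(\pi)-U_k(\pi^r))$. Let $J(\pi)$ be the least $k$ with $U_k(\pi)>t$. If there is none, put $J=\infty$ and $e_{\infty r}=0$. We claim that
$$e_{J(\pi),r}(\pi)+e_{J(\pi^r),r}(\pi^r)\ge1\{\text{exactly one of }J(\pi),J(\pi^r)\text{ is }\infty\}.$$
If the two indices agree, the terms cancel. If $J(\pi)<J(\pi^r)$, the first term is $1$, while the second is at least $-1$ and equals $0$ when $J(\pi^r)=\infty$. The remaining case is symmetric.

Taking expectations and summing over $r$ gives
$$\sum_rP_\pi\big(M(\pi)\le t<M(\pi^r)\big)\le E_\pi\sum_re_{J,r}\le E_\pi\max_k\Big|\sum_re_{kr}\Big|\le C\sqrt{mL}. \tag{3}$$
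The last step holds because, on each orbit of the $m$ commuting exchanges, $\sum_re_{kr}$ is a sum of at most $m$ independent signs.

*Points just below $t$ have many crossing exchanges.* Call pair $r$ good for $k$ if $z^k_{\pi(i_r)}\le-\gamma$ and $z^k_{\pi(i_r')}\ge\gamma$. Exchanging a good pair raises $U_k$ by at least $h_0=4\gamma^2/\sqrt n$.

Reveal $\pi$ on the pairs in order. At most $\gamma^2n/2$ values are ever used, so each pair is good with conditional probability at least $p=\gamma^4/4$. By Chernoff's bound, outside an event of probability $2de^{-mp/8}$, every $k$ has at least $mp/2$ good pairs. Applying this to the maximizing $k$ and using (3), we get
$$P_\pi(t-h_0<M\le t)\le\frac{2C\sqrt{mL}}{mp}+2de^{-mp/8}\le C_{B,Q}\sqrt{L/n}.$$
An interval of length $h$ is covered by at most $h/h_0+1$ such intervals. ∎

## 4. Proofs of Theorems 1–3

In §§4.1–4.3 we discard the columns outside $I$. The rows are then exchangeable, so
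$$E\hat S_I(t)=S(t). \tag{4}$$
We first prove the $L^2$ bound of Theorem 1. For that bound we may assume that $n$ is large and $L\le\sqrt n$.

### 4.1 Rank tests

Apply Lemma 2 to the statistics $\pm T_j$. Replacing row $i$ changes every other rank in a column by at most one. So the $n\times n$ matrix with columns $a_j(X)-a_j(X^{(i)})$ has diagonal entries bounded by $\kappa n^{-1/2}$ and off-diagonal entries bounded by $\kappa n^{-3/2}$. Its absolute row and column sums, and hence its operator norm, are at most $2\kappa/\sqrt n$. Lemma 1 gives, for all $n$ and $d$,
$$\Gamma\le4B\kappa\sqrt{L/n}. \tag{5}$$

Also $|a_{ij}|\le\kappa/\sqrt n$, so Lemma 3 applies conditionally on $X$. By (4),
$$S(t)-S(t+h)\le C\sqrt L\,(h+n^{-1/2}). \tag{6}$$
Now (2) with $h=n^{-1/4}$ gives $\|\hat S_I(t)-S(t)\|_{L^2}\le C\varepsilon$.

By (6), every atom of the null maximum has mass at most $C\sqrt{L/n}$. Since $S(c(\alpha)-)\ge\alpha\ge S(c(\alpha))$, this proves Theorem 3.

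### 4.2 $t$-tests

In case (T), this subsection uses only $L\le c_0n$. Standardize the null variables, which does not change the scores. Call a column $x$ *regular* if
$$|x-\bar x\mathbf 1|^2\ge n/4\qquad\text{and}\qquad\sum_ix_i^4\le Q_0n,$$
where $Q_0$ is a large constant. By Bernstein's inequality, the first condition fails with probability at most $Ce^{-cn}$. In case (T) the second always holds.

In case (T′), the second condition fails with probability at most $Ce^{-3\sqrt n}$. Indeed, $P(\max_ix_i^2>4\kappa^2\sqrt n)\le en\,e^{-4\sqrt n}$. For $\xi_i=x_i^41\{x_i^2\le4\kappa^2\sqrt n\}$ and $u=1/(8\kappa^4\sqrt n)$, we have
$$Ee^{u\xi_i}\le1+uE\big[x_i^4e^{x_i^2/(2\kappa^2)}\big]\le e^{Cu}.$$
Chernoff's bound now gives the claim when $Q_0$ is large.

Let $\Omega$ be the event that all columns of $X,X',X^{(1)},\dots,X^{(n)}$ are regular. In both cases a union bound gives $P(\Omega^c)\le Cn^{-3}$. Since $|T_j|\le\sqrt n$, we always have $\Gamma\le2n$. So $\Omega^c$ contributes at most $C/n$ to $\sigma^2$.

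Work on $\Omega$. Let $\delta_{ij}=X_{ij}-X'_{ij}$. Let $\nu_j$ and $\nu_{ij}$ be the norms of the centered $j$th columns of $X$ and $X^{(i)}$. Because $\sum_iY_i=0$,
$$T_j(X,\pi)-T_j(X^{(i)},\pi)=\frac{\delta_{ij}Y_i}{\nu_{ij}}+\Big(1-\frac{\nu_j}{\nu_{ij}}\Big)T_j(X,\pi). \tag{7}$$
We have $|\nu_{ij}^2-\nu_j^2|\le2\delta_{ij}^2+(X_{ij}-\bar X_j)^2$. Regularity therefore gives $\sum_i(1-\nu_j/\nu_{ij})^2\le C/n$. By Cauchy–Schwarz and Lemma 1, the second term of (7) contributes at most $C\sqrt{L/n}$ to $\Gamma$.

Split the first term according to whether $|\delta_{ij}|\le\tau$. Use Lemma 1 on the small part and Cauchy–Schwarz on the large part. This gives
$$\Gamma\le\frac C{\sqrt n}\Big((1+\tau)\sqrt L+\sqrt H\Big),\qquad H=\max_j\sum_i\delta_{ij}^21\{|\delta_{ij}|>\tau\}.$$

In case (T), take $\tau=2\kappa$, so that $H=0$. In case (T′), take $\tau=2\kappa\sqrt{\log n}$. Since $Ee^{\delta_{ij}^2/(2\kappa^2)}\le e^2$, we get $Ee^{H/(4\kappa^2)}\le d(1+e^2/n)^n$, and so $EH\le CL$. Thus
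$$\sigma^2\le C\omega L/n,\qquad\text{where }\omega=1\text{ in (T) and }\omega=\log n\text{ in (T′)}. \tag{8}$$

The scores of regular columns satisfy the hypotheses of Lemma 3, so (6) holds again. Now use (2) with $h=(\omega/n)^{1/4}$.

### 4.3 Exact $p$-values

We show that a threshold on $p_j$ is nearly a threshold on $|T_j|$ with a stable, data-dependent offset. Let $\bar\Phi$ be the standard normal tail. We use two published results.

- **Barvinok [2].** There is an absolute constant $\delta_0>0$ such that a complex square matrix whose entries all lie within $\delta_0$ of 1 has nonzero permanent.
- **Cramér expansion** ([13, Lemma 2.3]; see also [6]). Suppose $\xi$ has mean 0, variance 1, and $k$th cumulant at most $k!/\Delta^{k-2}$ in absolute value for all $k\ge3$. Then, for $0\le x\le c\Delta$ and with absolute constants,
$$P(\xi\ge x)=\bar\Phi(x)\exp\Big(\frac{x^3E\xi^3}6+O\Big(\frac{x^4}{\Delta^2}\Big)\Big)\Big(1+O\Big(\frac{1+x}\Delta\Big)\Big).$$

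Fix a regular column and omit the index $j$. Its scores satisfy $|a_i|\le4\kappa/\sqrt n$. Hence
$$E_\pi e^{\zeta T}=\operatorname{per}\big(e^{\zeta a_iy_k}\big)_{i,k}/n!$$
has no zero in a disc $|\zeta|\le r=c\sqrt n$. By Lemma 1, its logarithm has real part at most $B^2r^2$ there. The Borel–Carathéodory inequality then bounds the $k$th cumulant of $T$ by $2B^2k!\,r^{2-k}$. A direct calculation gives
$$E_\pi T^2=\frac n{n-1},\qquad g:=E_\pi T^3=\frac{n\sum_iy_i^3}{(n-1)(n-2)}\sum_ia_i^3=O(n^{-1/2}). \tag{9}$$
Apply the expansion to the standardized versions of $\pm T$, with $\Delta\asymp\sqrt n$. For $0<x\le3n^{1/4}$,
$$\log G(x)=f(x)+O\big((1+x)n^{-1/4}\big),\qquad f(x)=\log(2\bar\Phi(x))+\log\cosh(gx^3/6). \tag{10}$$

We must bound the standard deviation of $\hat S_I(-s)=P_\pi(\min_jp_j<s)$. It is zero if $s>1$. If $s\le e^{-2\sqrt n}$, a union bound gives $\hat S_I(-s)\le e^{-\sqrt n}$. Otherwise, write $s=2\bar\Phi(z)$ with $0\le z\le2n^{1/4}$, and put
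$$\theta=z^{-1}\log\cosh(gz^3/6),$$
with $\theta=0$ if $z=0$. Then $0\le\theta\le Cz^2/\sqrt n\le C$.

The normal hazard rate at $x\ge0$ lies between $\max(x,1/2)$ and $x+1$. Therefore
$$\log(2\bar\Phi(z+\theta))=\log s-z\theta+O(\theta),\qquad \log\cosh\big(g(z+\theta)^3/6\big)=z\theta+O(\theta).$$
So $f(z+\theta)=\log s+O(zn^{-1/4})$. Also $f'(x)\le-c(1+x)$ on $[0,3n^{1/4}]$ for large $n$.

Take $\eta=C'n^{-1/4}$ with $C'$ large. By (10), and because $G=1$ on $(-\infty,0]$,
$$G(z+\theta+\eta)<s\le G(z+\theta-\eta).$$
With $M=\max_j(|T_j|-\theta_j)$, it follows that on $\Omega$,
$$\{M>z+\eta\}\subseteq\{\min_jp_j<s\}\subseteq\{M>z-\eta\}.$$
By Lemma 3, on $\Omega$,
$$|\hat S_I(-s)-P_\pi(M>z)|\le C\varepsilon. \tag{11}$$

Finally, apply Lemma 2 to the statistics $\pm T_j-\theta_j$. Resampling a row changes both $\nu_j^2$ and $\sum_i(X_{ij}-\bar X_j)^3$ by $O(1)$. On $\Omega$, by (9), it therefore changes $g_j$ by $O(n^{-3/2})$ and $\theta_j$ by $O(z^2n^{-3/2})=O(1/n)$. So the offsets add only $C/\sqrt n$ to $\Gamma$. Off $\Omega$, the identity in (9) gives $|g_j|\le C$, hence $\Gamma\le Cn$.

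Thus $\sigma^2\le CL/n$. By (2) and Lemma 3, $P_\pi(M>z)$ has standard deviation at most $C\varepsilon$. Together with (4), (11) and the bound on $P(\Omega^c)$, this proves the $L^2$ bound in case (E).

### 4.4 Completion of the proofs

By Fatou's lemma, the $L^2$ bound also holds for left limits. Compare $\hat S_I$ and $S$, and their left limits, at the points $c(i/k)$ for $1\le i<k$. Monotonicity gives
$$E\sup_t|\hat S_I(t)-S(t)|\le1/k+C\sqrt k\,\varepsilon.$$
We may assume $\varepsilon\le1$, and we take $k=\lceil\varepsilon^{-2/3}\rceil$.

For $h\ge0$, the event $\hat c_A(\alpha)>c(\beta)+h$ implies $\hat S_I(c(\beta)+h)+\rho_A>\alpha$. Since $S(c(\beta))\le\beta$, either $\rho_A>(\alpha-\beta)/2$ or
$$\hat S_I(c(\beta)+h)-S(c(\beta))>(\alpha-\beta)/2 .$$
For $h=0$, Chebyshev's inequality completes Theorem 1. For $h>0$, use (1) with (5) or (8) to obtain Theorem 2. ∎

## 5. Proof of Theorem 4

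We make about $\log d$ rows outliers in every column, with enough columns that the outliers can align with any labelling. The number of outliers is random, but permutation keeps it fixed. Its fluctuation shifts the whole permutation law.

Assume without loss of generality that $\lambda\le1$. Put
$$n=2m,\qquad\Lambda=\min(\log d,n),\qquad\ell=\Lambda/20,\qquad\epsilon=\min\{\beta/3,(1-\alpha)/10\}.$$
Then $\lambda\sqrt n/20\le\ell\le n/20$. In this section constants depend only on $\alpha,\beta,\lambda,D$, and $n$ is large.

Call the two groups cases and controls. The Wilcoxon statistic of a column $x$ is $T=W/v_n$, where
$$W=\sum_{i\text{ case},\ i'\text{ control}}\operatorname{sgn}(x_i-x_{i'}),\qquad v_n^2=\frac{n(n^2-1)}{12}.$$

**Construction.** Each row is independently *special* with probability $\ell/n$, and otherwise *ordinary*. Let $N$ be the number of special rows. For $k\le K$ and $l\le\lceil e^{4\ell}\rceil$, put
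$$X_{i,(k,l)}=\zeta_{ik}+2\xi_{il}\,1\{i\text{ is special}\}.$$
Here the $\zeta_{ik}$ are uniform on $(0,1)$, the $\xi_{il}$ are uniform signs, and all variables are independent. We choose $K\le e^\ell$ in Step 1. There are then at most $d$ columns, and we repeat columns to reach $d$. The rows are i.i.d. with continuous marginals.

Let $\mathcal E$ be the event that every sign pattern on the special rows occurs for some $l$. Then
$$P(\mathcal E^c)\le P(N>2\ell)+4^\ell\exp(-e^{4\ell}4^{-\ell})\to0.$$

Consider a labelling with $n_+$ special cases and $n_-$ special controls. On $\mathcal E$, one choice of $l$ makes every case–control pair containing a special row contribute $+1$ to $W$. Another makes every such pair contribute $-1$. So $v_n\max_j|T_j|$ equals
$$Z=m^2-(m-n_+)(m-n_-)+\max_{k\le K}|W_k|=m^2-2\min_{k,\pm}N_k^\pm. \tag{12}$$
Here $N_k^\pm$ counts the ordinary case–control pairs with $\pm(\zeta_{ik}-\zeta_{i'k})>0$, and $W_k=N_k^+-N_k^-$.

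Define $Z$ by (12) also outside $\mathcal E$. Given the special rows and the labelling, its law depends only on $(n_+,n_-)$. Write $Z(n_+,n_-)$ for a variable with this law. The last expression in (12) shows that it is stochastically increasing in both arguments.

**Step 1: a narrow window.** Put $n_0=\lceil\ell/2+\sqrt{\ell/\epsilon}\,\rceil$ and $m'=m-n_0\ge0.45n$. When $n_+=n_-=n_0$, the $W_k$ are i.i.d. By Lemma 1, their tail $q(t)=P(|W_k|>t)$ satisfies $q(t)\le2e^{-t^2/n^3}$ for $t\ge0$.

Let $w=C_1n^{5/4}$ and $\chi=\epsilon^2/2$. Let $r\ge0$ be the least integer with $q(rw)\le\chi^{r+1}$. Minimality and the tail bound give
$$q((r-1)w)\ge\chi^r,\qquad r\le\big\lceil3\sqrt n\log(1/\chi)/C_1^2\big\rceil.$$
Take $K=\lceil\chi^{-r}/\epsilon\rceil$. If $C_1$ is large, then $K\le e^\ell$. With $t_0=m^2-m'^2+rw$, we obtain
$$P(Z(n_0,n_0)>t_0)\le K\chi^{r+1}\le\epsilon,\qquad P(Z(n_0,n_0)\le t_0-w)\le e^{-K\chi^r}\le\epsilon. \tag{13}$$

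**Step 2: more special rows move the window.** Let $n_1=\lceil C_2\sqrt\ell\,\rceil$. Starting from $(n_0,n_0)$, make $n_1$ uniformly chosen ordinary cases special.

Suppose $Z(n_0,n_0)\le t_0$. Since $rw=O(n^{7/4})$, the minimizing count in (12) is at least $(m'^2-rw)/2\ge m'^2/3$. Each ordinary case belongs to at most $m'$ of the counted pairs. Given the $\zeta_{ik}$, the number of counted pairs removed thus has mean at least $n_1m'/3$ and variance at most $n_1m'^2$.

By Chebyshev's inequality, with probability at least $1-144/n_1$ we remove at least $n_1m'/4$ pairs. Then $Z$ increases by at least $n_1n/5$.

Put $t_1=t_0+Dv_n\sqrt{\Lambda/n}$. Because $\ell\ge\lambda\sqrt n/20$, we have $w+t_1-t_0=O(n\sqrt\ell)$. Choose $C_2$ so that $n_1n/5\ge w+t_1-t_0$. By (13),
$$P\big(Z(n_0+n_1,n_0)\le t_1\big)\le3\epsilon. \tag{14}$$

**Step 3: the oracle threshold.** Under the observed labelling, $n_+$ and $n_-$ are binomial with mean $\ell/2$. By Chebyshev's inequality, both are at most $n_0$ with probability at least $1-\epsilon$. Monotonicity and (13) give $S(t_0/v_n)\le2\epsilon+o(1)\le\beta$. Thus $c(\beta)\le t_0/v_n$.

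**Step 4: the permutation threshold.** Let
$$\mathcal B=\big\{2(n_0+n_1+\sqrt{\ell/\epsilon})\le N\le2\ell\big\}.$$
The lower endpoint is $\ell+O(\sqrt\ell)$. By the Berry–Esseen theorem, $P(\mathcal B)\ge2p_0$ for a constant $p_0>0$.

Given $N$ in this range, under a uniform labelling $n_+$ is hypergeometric with mean $N/2$ and variance at most $\ell/2$. So $\min(n_+,n_-)\ge n_0+n_1$ with probability at least $1-\epsilon$. By monotonicity and (14),
$$E\big[1-\hat S_{[d]}(t_1/v_n)\mid\mathcal B\big]\le4\epsilon+\frac{P(\mathcal E^c)}{P(\mathcal B)}\le5\epsilon\le\frac{1-\alpha}2 .$$
By Markov's inequality, $\hat S_{[d]}(t_1/v_n)>\alpha$ with conditional probability at least $1/2$. Hence, with probability at least $p_0$,
$$\hat c(\alpha)>t_1/v_n\ge c(\beta)+D\sqrt{\Lambda/n}.\qquad∎$$

## 6. Scope

We prove necessity for the Wilcoxon test only. We do not show that the factor $\log n$ in case (T′) is needed. Theorem 1 has the sharp range of dimensions, but we do not claim that its exponent $1/4$ is optimal. Kendall's statistic and general contingency-table tests, which [11] covers under block independence, are not treated here.
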